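# Trust-region ascent for spherical spin glasses: accuracy $N^{-2/3+o(1)}$ and exact query complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subag's Hessian algorithm reaches the energy $\mathrm{ALG}=\int_0^1\sqrt{\xi''}$ of a spherical spin glass up to any fixed error. We show that a trust-region variant with $k$ steps has error $O(k^{-2})$, uniformly for $k\le (N/\log N)^{1/3}$. This gives error $O((\log N/N)^{2/3})$ in polynomial time. We also determine the best limiting energy attainable with $k$ adaptive gradient or Hessian queries, by arbitrary algorithms. In particular, the rate $k^{-2}$ is optimal, and exceeding $\mathrm{ALG}$ by a constant requires $\Omega(N)$ Hessian queries.

## 1. Introduction

Let $\xi(q)=\sum_{p\ge2}\gamma_p^2q^p$ have radius of convergence greater than $1$. On the unit ball of $\mathbb R^N$ define
$$H(x)=N^{-1/2}\sum_{p\ge2}\gamma_p\langle J^{(p)},x^{\otimes p}\rangle,\qquad \mathbb E\,H(x)H(x')=\xi(\langle x,x'\rangle)/N,$$
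where the tensors $J^{(p)}$ have independent standard Gaussian entries. We maximize $H$, which has the law of $-H_N(\sqrt N x)/N$ in the notation of [1]. Put
$$E(q)=\int_0^q\sqrt{\xi''(s)}\,ds,\qquad \mathrm{ALG}=E(1),\qquad \mathrm{GS}_N=\max_{|x|=1}H(x).$$
We assume throughout that **$\gamma_p>0$ for some $p\ge3$**. Otherwise a top eigenvector solves the problem exactly.

### 1.1 Previous results

Subag [1, Theorem 4] constructs a path $x(q)$, with $|x(q)|^2=q$, such that $H(x(q))\ge E(q)-\eta$ with high probability. The path takes $k$ steps, in directions within $\epsilon$ of the edge of the Hessian spectrum. Both $k$ and $\epsilon$ are fixed as $N\to\infty$, and the proof gives $\eta=O(\epsilon+k^{-1/2})$. In the full-RSB case, where $(\xi'')^{-1/2}$ is concave on $(0,1]$, one has $\mathbb E\,\mathrm{GS}_N\to\mathrm{ALG}$ [2, Proposition 2].

Following Montanari [3], El Alaoui, Montanari and Sellke [4] reached $\mathrm{ALG}-\varepsilon$ with $C(\varepsilon)$ gradient evaluations. There are extensions to external fields [5], several species [6] and non-Gaussian disorder [7]. These guarantees also concern a fixed error. Benning and Döring [8] proved that gradient-span algorithms with a fixed number of steps have deterministic limiting energies.

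Huang and Sellke [9] proved that algorithms with a dimension-free Lipschitz constant cannot exceed $\mathrm{ALG}$. This covers standard gradient methods run for a bounded number of steps. For pure models, Sellke [10] extended the bound to stable algorithms, including constant-degree polynomials.

Two recent quantitative results concern the Ising SK model. One is a fully polynomial approximation algorithm [11]. The other is a non-algorithmic $O(N^{-2/3})$ bound on the finite-size correction to the mean ground-state energy [12].

### 1.2 The algorithm

Fix an order $r\in\{1,2\}$ and *levels* $0\le q_1<\dots<q_{k+1}=1$. Put $\Delta_j=q_{j+1}-q_j$. The **greedy algorithm** starts from a fixed unit vector $e_1$ and $x_1=\sqrt{q_1}\,e_1$. For $j=1,\dots,k$ it does the following.

1. Let $P_j$ be the projection onto $W_j=\{e_1,\dots,e_j\}^\perp$, and set $g_j=P_j\nabla H(x_j)$. Set $A_j=P_j\nabla^2H(x_j)P_j$ if $r=2$, and $A_j=0$ if $r=1$. We regard $A_j$ as an operator on $W_j$.
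2. Choose $v_j$ to maximize
$$Q_j(v)=\langle g_j,v\rangle+\tfrac12\langle v,A_jv\rangle\quad\text{over } v\in W_j,\ |v|^2=\Delta_j .$$
3. Set $x_{j+1}=x_j+v_j$ and $e_{j+1}=v_j/|v_j|$.

The output is $\hat x=x_{k+1}$. The path is $x(q)=x_j+\sqrt{(q-q_j)/\Delta_j}\,v_j$ for $q\in[q_j,q_{j+1}]$.

Step 2 is the classical trust-region subproblem [13], and it need not be solved exactly. We require only that $Q_j(v_j)$ be within $1/N$ of the maximum and that $|P_{j+1}\nabla Q_j(v_j)|\le1/N$. The latter quantity vanishes at an exact maximizer. An eigendecomposition and a scalar root search achieve this in $\tilde O(N^3)$ operations. So for polynomial $\xi$ the total cost is $\tilde O(kN^{\deg\xi})$.

### 1.3 New results

**Theorem 1 (accuracy).** Run the greedy algorithm of order $2$, with $q_1=0$ and with the numbers $\xi''(q_j)^{1/4}$ equally spaced. Fix $q_*\in(0,1]$. There is $C=C(\xi,q_*)$ such that for all $N\ge C$ and $1\le k\le(N/\log N)^{1/3}$, with probability at least $1-e^{-N/k^3}$,
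$$H(x(q))\ge E(q)-C/k^2\qquad\text{for all }q\in[q_*,1],$$
and $H(x(q))\ge E(q)-C/k$ for all $q\in[0,1]$. One may take $q_*=0$ unless $\gamma_2>0=\gamma_3$.

In particular, with $k=\lfloor(N/\log N)^{1/3}\rfloor$,
$$\mathbb P\big(H(\hat x)\ge \mathrm{ALG}-C(\log N/N)^{2/3}\big)\ge1-1/N. \tag{1}$$
For polynomial $\xi$ this takes time $\tilde O(N^{\deg\xi+1/3})$. The error is smaller than the standard deviation of $H$ at a single point of the sphere.

**Corollary 2 (full RSB).** Suppose that $(\xi'')^{-1/2}$ is concave on $(0,1]$ and that $\xi$ is convex on $[-1,1]$ (for example, even). Then the output in (1) satisfies
$$\mathbb E\,[\mathrm{GS}_N-H(\hat x)]+\mathbb E\,|\mathrm{GS}_N-\mathrm{ALG}|\le C(\log N/N)^{2/3}.$$

For $\xi(q)=q^2$, the variable $N^{2/3}(\mathrm{GS}_N-\mathrm{ALG})$ has a Tracy–Widom limit. So the exponent $2/3$ cannot be improved in a bound covering all mixtures. We do not claim that it is optimal for each non-quadratic mixture, or that the logarithm is necessary.

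The dependence on $k$ is optimal for every mixture under consideration. To state this, define an **order-$r$ algorithm with $k$ queries** as follows. It chooses vectors $d_1,\dots,d_k$ adaptively. After choosing $d_j$, it learns $H,\dots,\nabla^rH$ at every point of the unit ball in $\operatorname{span}(d_1,\dots,d_j)$. Finally it outputs a unit vector $\hat x$. Its choices are arbitrary measurable functions of the answers and of independent randomness. An ordinary evaluation of $H,\dots,\nabla^rH$ at a point costs at most one query.

Let $F_1(q,s)=\xi'(q)$ and $F_2(q,s)=\xi'(q)+\xi''(q)(s-q)$. Define
$$V_k^{(r)}=\max_{0\le q_1\le\dots\le q_{k+1}=1}\ \sum_{j=1}^k\sqrt{(y_j-y_{j-1})(q_{j+1}-q_j)},\qquad y_0=0,\quad y_j=F_r(q_j,q_{j+1}). \tag{2}$$

**Theorem 3 (exact query complexity).** Let $r\in\{1,2\}$.

(a) For every $\varepsilon>0$ there is $c=c(\xi,\varepsilon)>0$ such that, for all large $N$ and all $1\le k\le cN$, every order-$r$ algorithm with $k$ queries satisfies
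$$\mathbb P\big(H(\hat x)>V_k^{(r)}+\varepsilon\big)\le e^{-cN}.$$

(b) For fixed $k$, the greedy algorithm of order $r$ with suitable levels uses at most $k$ queries, and $H(\hat x)\to V_k^{(r)}$ in probability.

(c) There are $c,C>0$, depending only on $\xi$, such that $ck^{-r}\le\mathrm{ALG}-V_k^{(r)}\le Ck^{-r}$ for all $k\ge1$.

Thus, as $N\to\infty$, reaching $\mathrm{ALG}-\varepsilon$ takes $\Theta(1/\varepsilon)$ gradient queries or $\Theta(1/\sqrt\varepsilon)$ Hessian queries. No gradient or Newton method reaches $\mathrm{ALG}+\varepsilon$ in $cN$ iterations, however unstable its updates are. For $r=2$ the order $N$ is sharp: when $\xi(q)=q^3$, $N$ Hessians determine $H$, and the limiting ground-state energy exceeds $\mathrm{ALG}$ (see [10]). Part (a) is an oracle bound. It complements [9, 10], which allow full access to the disorder but require stability.

**Method.** Each step creates a small independent gradient. Using it in the next step repays the leading discretization loss, so these losses telescope. Along the trajectory the Hessian is exactly a matrix Brownian motion from which directions are deleted adaptively. Lemma 5 shows that its spectral edge recovers from the deletions. This replaces the union bound over the ball used in [1].

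We use Gaussian conditioning, as in [14] and in the query lower bounds for PCA of [15]. We also use the method of characteristics for Dyson Brownian motion, as in [16].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We write $\lambda_1$ for the largest eigenvalue and $B|_W$ for the compression of a matrix $B$ to a subspace $W$. Let $(B_t)$ be symmetric $N\times N$ Brownian motion, with $\mathbb E(B_t)_{ab}^2=(1+\delta_{ab})t/N$.

### 2.1 Standard facts

A net argument and the reflection principle give
$$\mathbb P\Big(\sup_{s\le t}\|B_s\|>C\sqrt t\Big)\le e^{-3N}. \tag{3}$$
Ledoux and Rider [17, Theorem 1] prove $\mathbb P(\lambda_1(B_1)\ge2+x)\le Ce^{-cNx^{3/2}}$ for $0<x\le1$. Apply this on a time grid of mesh $cx^2$, and use (3) between grid points. This gives
$$\mathbb P\big(\exists\,t\le1:\ \lambda_1(B_t)\ge2\sqrt t+x\big)\le Cx^{-2}e^{-cNx^{3/2}}. \tag{4}$$
For $Z\sim\mathcal N(0,I/N)$ and symmetric $M$, the Hanson–Wright inequality states
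$$\mathbb P\big(|\langle Z,MZ\rangle-\tfrac1N\operatorname{tr}M|>x\big)\le2\exp\Big(-c\min\Big\{\frac{N^2x^2}{\operatorname{tr}M^2},\frac{Nx}{\|M\|}\Big\}\Big). \tag{5}$$
By [18, Corollary 59], there is $K=K(\xi)$ such that
$$\mathbb P\Big(\sup_{|x|\le1}\big(|\nabla H(x)|+\|\nabla^2H(x)\|\big)>K\Big)\le e^{-cN}. \tag{6}$$

For a fixed subspace $W$, let $R=(z(t)-B_t|_W)^{-1}$, extended by zero on $W^\perp$, and let $S_m=N^{-1}\operatorname{tr}R^m$. Since $dB\,R\,dB=N^{-1}((\operatorname{tr}R)I+R)\,dt$, Itô's formula gives
$$dR=R\,dB\,R+\big[(S_1-\dot z)R^2+R^3/N\big]dt \tag{7}$$
while $z(t)$ lies above the spectrum. By Cauchy interlacing, deleting one dimension from $W$ lowers $S_m$ by an amount between $0$ and $\|R\|^m/N$.

Finally, let $A$ be symmetric, $z>\lambda_1(A)$ and $R=(z-A)^{-1}$. For all vectors $b,v$,
$$2\langle b,v\rangle+\langle v,Av\rangle=z|v|^2+\langle b,Rb\rangle-\langle v-Rb,(z-A)(v-Rb)\rangle. \tag{8}$$
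Suppose $|Rb|\le1$. Take a top unit eigenvector $\phi$ with $\langle\phi,Rb\rangle\ge0$, and choose $s\ge0$ so that $v=Rb+s\phi$ is a unit vector. Then $s^2\le1-|Rb|^2$, so
$$\max_{|v|=1}\{2\langle b,v\rangle+\langle v,Av\rangle\}\ \ge\ z+\langle b,Rb\rangle-(z-\lambda_1)(1-|Rb|^2)\ \ge\ \lambda_1+\langle b,Rb\rangle. \tag{9}$$

### 2.2 Conditioning along an adaptive frame

Fix $r$. Call orthonormal random vectors $e_1,\dots,e_{k+1}$ an *adapted frame* if each $e_{j+1}$ is $\mathcal F_j$-measurable. Here $\mathcal F_0$ is trivial, and $\mathcal F_j$ is generated by the answers to the queries $e_1,\dots,e_j$.

Fix a deterministic unit vector $a\in\mathbb R^{k+1}$ and put
$$x_j=\sum_{i\le j}a_ie_i,\qquad q_j=|x_j|^2,\qquad v_j=a_{j+1}e_{j+1},\qquad\Delta_j=a_{j+1}^2,$$
so that $x_0=0$ and $q_0=0$. The greedy algorithm has this form. For $j\ge1$ define $W_j,P_j,g_j,A_j,Q_j$ as in §1.2. Put $t_j=\xi''(q_j)$ if $r=2$, and $t_j=0$ if $r=1$. For $j=0$ put $W_0=\mathbb R^N$, $Q_0=0$ and $t_0=0$. Define
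$$\begin{aligned}
\psi_j(s)&=\xi(q_j+s)-\xi(q_j)-\xi'(q_j)s-t_js^2/2, &\theta_{j+1}&=\psi_j'(\Delta_j)=\int_{q_j}^{q_{j+1}}(\xi''-t_j),\\
D_j(v)&=H(x_j+v)-H(x_j)-Q_j(v)\quad(v\in W_j), &\bar g_{j+1}&=P_{j+1}\nabla Q_j(v_j).
\end{aligned}$$
With $y_j$ as in (2), we have
$$y_j-y_{j-1}=\theta_j+t_j\Delta_j,\qquad H(x_j)=\sum_{i<j}\big(Q_i(v_i)+D_i(v_i)\big). \tag{10}$$

**Lemma 4.** (i) Given $\mathcal F_j$, the field $D_j$ is centered Gaussian with covariance $\psi_j(\langle v,v'\rangle)/N$. In particular, the variables $D_j(v_j)$ are independent centered Gaussians with variances $\psi_j(\Delta_j)/N$. These variances sum to at most $\xi(1)/N$.

(ii) On an enlarged probability space there are a matrix Brownian motion $B$ and vectors $Z_j\sim\mathcal N(0,I/N)$ such that
$$A_j=B_{t_j}|_{W_j},\qquad g_j=\bar g_j+\sqrt{\theta_j}\,P_jZ_j\qquad(1\le j\le k).$$
In round $j$, reveal first the increments of $B$ on $[t_{j-1},t_j]$, then $Z_j$, then the rest of $\mathcal F_j$. The increments of $B$, and the vector $Z_j$, are each independent of everything revealed before them.

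*Proof.* Expand $H$ in an orthonormal basis extending $e_1,\dots,e_j$. For $j\ge1$, the answers reveal exactly the coefficients of the monomials of degree at most $r$ in the last $N-j$ variables.

We claim that, given $\mathcal F_j$, the unrevealed coefficients keep their original independent Gaussian laws. This is clear for $j=0$. If it holds for $j$, the conditional law of the unrevealed part is invariant under rotations of $W_j$. So we may make $e_{j+1}$ the next basis vector by an $\mathcal F_j$-measurable rotation. The next query then reveals a deterministic set of the remaining coefficients, which proves the claim for $j+1$.

For a deterministic frame, $v\mapsto H(x_j+v)$ has covariance $\xi(q_j+\langle v,v'\rangle)/N$ on $W_j$. Its homogeneous parts are independent, and the part of degree $m$ has covariance $\xi^{(m)}(q_j)\langle v,v'\rangle^m/(m!N)$. The field $D_j$ is the sum of the unrevealed parts. This proves (i).

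Similarly, given $\mathcal F_j$, the field $v\mapsto D_j(v_j+v)$ on $W_{j+1}$ has covariance $\psi_j(\Delta_j+\langle v,v'\rangle)/N$. Its gradient and Hessian at $0$ are therefore conditionally independent. The gradient equals $g_{j+1}-\bar g_{j+1}$ and has covariance $\theta_{j+1}P_{j+1}/N$. For $r=2$, the Hessian equals $A_{j+1}-A_j|_{W_{j+1}}$, with $A_0=0$. It has the law of $B_s|_{W_{j+1}}$ with $s=\psi_j''(\Delta_j)=t_{j+1}-t_j$.

Complete the gradient and Hessian to a full vector and a full matrix with independent Gaussian entries, and interpolate in time by an independent Brownian bridge. This proves (ii). ∎

## 3. The spectral edge under adaptive deletions

In this section $r=2$ and constants are absolute. By Lemma 4, $A_j$ is obtained by running $B$ until time $t_j$ and deleting an adaptively chosen direction at each of the times $t_0,\dots,t_{j-1}$. Interlacing alone allows the edge to fall by order $(j/N)^{2/3}$. The next lemma shows that early deletions cost much less.

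**Lemma 5.** There is $c_0>0$ with the following property. Let $0<\eta\le1/80$ and $t_{j-1}<t_j$, and suppose
$$\frac1N\sum_{i=0}^{j-1}\frac{t_j}{t_j-t_i}\le c_0\eta^2. \tag{11}$$
Put $A=A_j/\sqrt{t_j}$, $z=(2-\eta)/\sqrt{1-\eta}$ and $R=(z-A)^{-1}$. Then, with probability at least $1-C\eta^{-4}e^{-cN\eta^3}$,
$$z-\lambda_1(A)\ge\frac{\eta^2}8,\qquad \frac1N\operatorname{tr}R\ge1-2\eta,\qquad\frac1{4\eta}\le\frac1N\operatorname{tr}R^2\le\frac2\eta, \tag{12}$$
and $\lambda_1(A)\ge2-800\eta^2$.

*Proof.* We first prove (12) for all $\eta\le1/2$. We may assume that $N\eta^3$ exceeds a large constant, since otherwise the probability bound is vacuous.

Rescale time so that $t_j$ becomes $1-\eta$, and write $\tau=1-t\in[\eta,1]$. By (11), the values $\tau_i$ at the deletion times satisfy $\sum_i1/(N\tau_i)\le c_0\eta^2$. Let $R_t$ be the resolvent of the current compression of $B_t$ at the point $1+t$. Put $S_m=N^{-1}\operatorname{tr}R_t^m$ and
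$$X=\tau(S_1-1),\qquad Y=\tau(\tau S_2-1).$$
Both vanish at time $0$, before any deletion.

Between deletions, (7) and its derivative in the spectral parameter give
$$\begin{aligned}
dS_1&=\tfrac1N\operatorname{tr}(R_t^2\,dB)+\big[(S_1-1)S_2+S_3/N\big]dt,\\
dS_2&=\tfrac2N\operatorname{tr}(R_t^3\,dB)+\big[S_2^2+2(S_1-1)S_3+3S_4/N\big]dt.
\end{aligned}$$
Therefore
$$dX=\Big[\frac{XY}{\tau^2}+\frac{\tau S_3}N\Big]dt+dM,\qquad dY=\Big[\frac{Y^2}{\tau^2}+2\tau XS_3+\frac{3\tau^2S_4}N\Big]dt+dM',$$
where $M,M'$ are continuous local martingales with
$$d\langle M\rangle=2\tau^2S_4N^{-2}dt,\qquad d\langle M'\rangle=8\tau^4S_6N^{-2}dt.$$

Let $\delta=1/100$. Let $\sigma$ be the first time, capped at $1-\eta$, at which
$$|X|\ge\delta^2\eta^2,\quad\text{or}\quad|Y|\ge\delta\eta,\quad\text{or}\quad\lambda_1(B_t)\ge1+t-\tau^2/8.$$
We have $1+t-2\sqrt t\ge\tau^2/4$. So by (4), the third condition ever occurs with probability at most $C\eta^{-4}e^{-cN\eta^3}$.

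Before $\sigma$ we have $\|R_t\|\le8/\tau^2$ and $S_2\le2/\tau$. Hence $S_3\le16\tau^{-3}$, $S_4\le C\tau^{-5}$ and $S_6\le C\tau^{-9}$. It follows that $\langle M\rangle_\sigma\le C(N\eta)^{-2}$ and $\langle M'\rangle_\sigma\le C(N\eta^2)^{-2}$. By the exponential martingale inequality,
$$|M_\sigma|\le\delta^2\eta^2/4,\qquad|M'_\sigma|\le\delta\eta/4$$
outside an event of probability $4e^{-c(N\eta^3)^2}$.

By interlacing, a deletion at or before $\sigma$ changes $X$ by at most $8/(N\tau_i)$ and $Y$ by at most $64/(N\tau_i^2)\le 64/(N\tau_i\eta)$. Integrating the drifts with $\int_\eta^1\tau^{-2}d\tau\le1/\eta$, we get
$$\begin{aligned}
|X_\sigma|&\le\delta^3\eta^2+C/(N\eta)+8c_0\eta^2+\delta^2\eta^2/4<\delta^2\eta^2,\\
|Y_\sigma|&\le33\delta^2\eta+C/(N\eta^2)+64c_0\eta+\delta\eta/4<\delta\eta,
\end{aligned}$$
provided $c_0$ is small and $N\eta^3$ is large.

So, with the stated probability, none of the three conditions occurs. At the final time this gives $\|R_{1-\eta}\|\le8/\eta^2$, $|S_1-1|\le\delta^2\eta$ and $|\eta S_2-1|\le\delta$. Since $R=\sqrt{1-\eta}\,R_{1-\eta}$, (12) follows.

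Now let $\eta\le1/80$. Apply (12) also with $40\eta$, and call the corresponding spectral parameter $z'$. From $z^2=4+\eta^2/(1-\eta)$ and its analogue for $z'$, we get $2<z<z'\le2+800\eta^2$. Suppose $z-\lambda_1(A)\ge z'-z$. Then $z'-\lambda\le2(z-\lambda)$ for every eigenvalue $\lambda$ of $A$, and so
$$\frac1{4\eta}\le\frac1N\operatorname{tr}(z-A)^{-2}\le\frac4N\operatorname{tr}(z'-A)^{-2}\le\frac1{5\eta}.$$
This is a contradiction. Hence $\lambda_1(A)>2z-z'\ge2-800\eta^2$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

For the greedy algorithm with any levels, put $\rho_j=\theta_j/\Delta_j$ and
$$m_j=\max_{v\in W_j,\ |v|=1}\big\{\sqrt{\rho_j}\langle Z_j,v\rangle+\tfrac12\langle v,A_jv\rangle\big\}.$$
The tolerances in §1.2 give $|\bar g_j|\le1/N$. By Lemma 4,
$$Q_j(v_j)\ge\Delta_jm_j-2/N. \tag{13}$$

### Proof of Theorem 1

Call an event *likely* if it fails with probability at most $Ce^{-3N/k^3}$. We will intersect $O(k)$ likely events. Since $e^{N/k^3}\ge N$, their intersection has the required probability for large $N$.

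**Step 1: the levels.** Let $u=(\xi'')^{1/4}$, $h=(u(1)-u(0))/k$ and $u_j=u(q_j)=u(0)+(j-1)h$. Then $t_j=u_j^4$ for $j\ge1$.

Let $p$ be the smallest degree at least $3$ with $\gamma_p>0$. On $(0,1]$ we have $u'(q)\asymp q^{1/\beta-1}$, where $\beta=1/(p-2)$ if $\gamma_2>0$, and $\beta=4/(p-2)$ otherwise. So the inverse function of $u-u(0)$ has derivative $\asymp s^{\beta-1}$ at $s$. Consequently, for $1\le j\le k$,
$$q_{j+1}\asymp(j/k)^\beta,\qquad\Delta_j\asymp k^{-1}(j/k)^{\beta-1}. \tag{14}$$
In particular $\Delta_{j-1}\le C\Delta_j$.

We have $\theta_1=0$ and $\theta_{j+1}\le\Delta_j(t_{j+1}-t_j)\le4hu_{j+1}^3\Delta_j$ for $j\ge1$. Define $\chi_1=0$, and $\chi_j=\theta_j/(2u_j^2)$ for $j\ge2$. Then, for a constant $C_0=C_0(\xi)$,
$$\rho_j\le C_0hu_j^3,\qquad\max(\chi_j,\chi_{j+1})\le Chu_{j+1}\Delta_j. \tag{15}$$

**Step 2: the gain in one step.** We claim that it is likely that
$$\Delta_jm_j\ge\Delta_ju_j^2+\chi_j-Ch^2\Delta_j. \tag{16}$$
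Fix a large constant $L=L(\xi)\ge\max(1,3C_0)$.

Suppose first that $u_j\le80Lh$. Then $u_j^2$ and $\chi_j/\Delta_j$ are both $O(h^2)$. By (3), it is likely that $m_j\ge-\frac12\|B_{t_j}\|\ge-Cu_j^2$. This gives (16).

Otherwise put $\eta=Lh/u_j<1/80$. Then
$$N\eta^3\ge cL^3N/k^3\ge cL^3\log N,$$
with $c$ independent of $L$. For $1\le i<j$ we have $t_j-t_i\ge u_j^3(j-i)h$. So, for large $N$,
$$\sum_{i=0}^{j-1}\frac{t_j}{t_j-t_i}\le1+\frac{u_j}h(1+\log k)\le\frac{L\log N}\eta .$$
For large $L$, condition (11) therefore holds, and the conclusions of Lemma 5 are likely.

Let $R$ be the resolvent in that lemma. It is independent of $Z_j$, and (12) gives $\|R\|\le8\eta^{-2}$ and $\operatorname{tr}R^4\le CN\eta^{-5}$. Apply (5) to $R$ with $x=\eta$, and to $R^2$ with $x=1/\eta$. Each failure probability is at most $2e^{-cN\eta^3}$. So it is likely that
$$\langle Z_j,RZ_j\rangle\ge1-3\eta,\qquad|RZ_j|^2\le3/\eta.$$
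For $b=\sqrt{\rho_j}\,u_j^{-2}P_jZ_j$, (15) gives $|Rb|^2\le3C_0h/(\eta u_j)=3C_0/L\le1$. By (9),
$$m_j\ge\frac{u_j^2}2\big(\lambda_1(A)+\langle b,Rb\rangle\big)\ge u_j^2(1-400\eta^2)+\frac{\rho_j}{2u_j^2}(1-3\eta).$$
Since $u_j^2\eta^2=L^2h^2$ and $\rho_j\eta/u_j^2\le C_0Lh^2$, this proves (16).

**Step 3: telescoping.** Let $\ell=u_{j+1}^2-u_j^2\le2hu_{j+1}$. For $s=u_j^2+x$ with $0\le x\le\ell$,
$$s-u_j^2-\frac{s^2-u_j^4}{2u_{j+1}^2}=\frac{x(2\ell-x)}{2u_{j+1}^2}\le2h^2.$$
Take $s=\sqrt{\xi''(q)}$ and integrate over $[q_j,q_{j+1}]$. This gives
$$E(q_{j+1})-E(q_j)\le\Delta_ju_j^2+\chi_{j+1}+2h^2\Delta_j.$$
Together with (13) and (16), we obtain
$$Q_j(v_j)\ge E(q_{j+1})-E(q_j)+\chi_j-\chi_{j+1}-Ch^2\Delta_j-2/N.$$
Summing, and using $k/N\le k^{-2}$,
$$G_j:=\sum_{i<j}Q_i(v_i)\ge E(q_j)-\chi_j-C/k^2\qquad(1\le j\le k+1). \tag{17}$$

**Step 4: the remainders and the path.** Here $\Delta_0=0$, and
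$$\sum_j\psi_j(\Delta_j)\le\sum_{j\ge1}\Delta_j^2(t_{j+1}-t_j)\le C/k.$$
By Lemma 4, each event $|\sum_{i<j}D_i(v_i)|\le C/k^2$ is likely.

The function $\lambda\mapsto D_j(\lambda v_j)$ is a power series with independent centered Gaussian coefficients. By Abel summation, its absolute value on $[0,1]$ is at most the supremum of the absolute partial sums of its coefficients. By Lévy's maximal inequality, each event $\sup_{\lambda\in[0,1]}|D_j(\lambda v_j)|\le C/k^2$ is also likely.

Let $q=q_j+\lambda^2\Delta_j$ with $\lambda\in[0,1]$. Comparing $v_j$ with $-v_j$ shows that $\langle g_j,v_j\rangle\ge-1/N$. Hence $Q_j(\lambda v_j)\ge\lambda^2Q_j(v_j)-1/N$. By (10), (17) and the convexity of $E$,
$$H(x(q))\ge(1-\lambda^2)G_j+\lambda^2G_{j+1}-C/k^2\ge E(q)-\max(\chi_j,\chi_{j+1})-C/k^2.$$
By (15), the error is always $O(1/k)$, and it is $O(k^{-2})$ whenever $u_{j+1}\Delta_j\le C/k$. By (14), this last bound holds in each of the following cases:

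- $q\ge q_*>0$, since then $j/k\ge c(q_*)$;
- $\gamma_2=0$, since then $u_{j+1}=jh$;
- $\gamma_2\gamma_3>0$, since then $\beta=1$. ∎

### Proof of Corollary 2

Restrict the model in dimension $nN$ to points $(x^1,\dots,x^n)/\sqrt n$, where each $x^i$ is a unit vector in $\mathbb R^N$. By convexity of $\xi$, its covariance is at most that of $\frac1n\sum_iH^i(x^i)$, where the $H^i$ are independent copies of $H$. The variances agree. Slepian's inequality gives $\mathbb E\,\mathrm{GS}_N\le\mathbb E\,\mathrm{GS}_{nN}$. Letting $n\to\infty$ and using [2] gives $\mathbb E\,\mathrm{GS}_N\le\mathrm{ALG}$.

By (6) and Gaussian concentration, the fourth moment of $\sup_{|x|\le1}|H(x)|$ is bounded in $N$. So (1) and Hölder's inequality give
$$\mathbb E(\mathrm{ALG}-H(\hat x))_+\le C(\log N/N)^{2/3}+CN^{-3/4}.$$
The corollary now follows from
$$\mathbb E[\mathrm{GS}_N-H(\hat x)]\le\mathbb E[\mathrm{ALG}-H(\hat x)],\qquad\mathbb E|\mathrm{GS}_N-\mathrm{ALG}|\le2\,\mathbb E(\mathrm{ALG}-\mathrm{GS}_N)_+,$$
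and $\mathrm{GS}_N\ge H(\hat x)$. ∎

## 5. The variational problem

Write $F=F_r$ and $V_k=V_k^{(r)}$. The function $F(q,s)$ is nondecreasing in both variables on $0\le q\le s$, and $\partial_qF>0$ for $0<q<s$.

Call $(q,y)$ *admissible* if
$$0\le q_1\le\dots\le q_{k+1}=1,\qquad0=y_0\le\dots\le y_k,\qquad y_j\le F(q_j,q_{j+1}).$$

**Lemma 6.** The maximum of the sum in (2) over admissible $(q,y)$ equals $V_k$. For some $n\le k$, this value is attained by levels $q_1<\dots<q_{n+1}=1$ with $y_j=F(q_j,q_{j+1})$.

*Proof.* Describe $(q,y)$ by the pairs $(\alpha_j,\Delta_j)$, where $\alpha_j=y_j-y_{j-1}$. Recover $y$ by summing from $y_0=0$, and recover $q$ by summing backwards from $1$. Deleting a pair with $\alpha_j\Delta_j=0$ can only lower the remaining $y$'s and raise the remaining $q$'s. So it preserves admissibility and the value. Appending a pair $(0,0)$ does too.

By compactness, the maximum is therefore attained by a configuration of $n\le k$ pairs with all entries positive. This configuration is also optimal among those with $n$ pairs.

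Put $w_j=\sqrt{\alpha_j/\Delta_j}$. The gradients of the constraints $y_j\le F(q_j,q_{j+1})$ and $q_1\ge0$ are linearly independent. So there are Karush–Kuhn–Tucker multipliers $\mu_j\ge0$ for the former constraints. Varying $y_j$ and $q_j$ gives
$$\mu_n=\frac1{w_n},\qquad\mu_{j-1}=\frac1{w_{j-1}}-\frac1{w_j},\qquad w_j-w_{j-1}=\mu_j\,\partial_qF(q_j,q_{j+1})+\mu_{j-1}\,\partial_sF(q_{j-1},q_j)$$
for $2\le j\le n$. If $\mu_j>0$, then $w_j>w_{j-1}$, and hence $\mu_{j-1}>0$. Since $\mu_n>0$, all multipliers are positive. Thus $y_j=F(q_j,q_{j+1})$ for all $j$.

Appending levels equal to $1$ shows that the maximum is at most $V_k$. The reverse inequality is immediate. ∎

**Lemma 7.** Let $0<q_1<\dots<q_{k+1}=1$ and $y_j=F(q_j,q_{j+1})$. There are weights $0<w_1\le\dots\le w_k$ with $w_j^2\ge t_j$ and
$$\sum_{j=1}^k\Big(\Delta_jw_j+\frac{y_j-y_{j-1}}{w_j}\Big)\le2V_k.$$

*Proof.* Let $\pi$ be the polygon through the points $(q_{j+1},y_j)$, $0\le j\le k$. By (10), its slope on $[q_j,q_{j+1}]$ is $t_j+\theta_j/\Delta_j>0$. Let $w_j^2$ be the slope there of its greatest convex minorant. These slopes are positive and nondecreasing. The values of the minorant at the levels are admissible, so Lemma 6 gives $\sum_j\Delta_jw_j\le V_k$.

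The minorant agrees with $\pi$ at both ends of each of its maximal linear pieces. Summing over these pieces gives $\sum_j(y_j-y_{j-1})/w_j=\sum_j\Delta_jw_j$.

Finally, let $l\ge j$ be the last index in the piece containing index $j$. Since $\pi$ lies above the minorant and meets it at $q_{l+1}$, its slope on $[q_l,q_{l+1}]$ is at most $w_j^2$. Hence $w_j^2\ge t_l\ge t_j$. ∎

## 6. Proof of Theorem 3

### Part (a)

Condition on the algorithm's own randomness. Apply Gram–Schmidt to $d_1,\dots,d_k,\hat x$, adding an arbitrary new direction whenever a vector lies in the span already constructed. This gives an adapted frame whose span contains $\hat x$.

Let $0<\varepsilon<1$. We will show that for every deterministic unit vector $a$ with nonzero coordinates,
$$\mathbb P\Big(H\Big(\sum_ia_ie_i\Big)>V_k+2\varepsilon\Big)\le e^{-c_1N} \tag{18}$$
for large $N$. Here $c_1>0$ and the threshold on $N$ depend only on $\xi$ and $\varepsilon$, and not on $a$ or $k<N$.

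This suffices. The unit sphere of $\mathbb R^{k+1}$ has an $\varepsilon$-net of such vectors with at most $(6/\varepsilon)^{k+1}$ elements. By (6) and a union bound,
$$\mathbb P\big(H(\hat x)>V_k+(2+K)\varepsilon\big)\le(6/\varepsilon)^{k+1}e^{-c_1N}+e^{-cN}.$$
This is exponentially small when $k/N$ is at most a small constant. Renaming $\varepsilon$ gives (a).

To prove (18), use the representation of Lemma 4 for this $a$. Take the weights of Lemma 7 and add $\varepsilon$ to each. Put $z_j(t)=w_j+t/w_j$. The new weights are nondecreasing, and by (10) they satisfy
$$w_j\ge\sqrt{t_j}+\varepsilon,\qquad\sum_{j=1}^k\big(z_j(t_j)\Delta_j+\theta_j/w_j\big)\le2V_k+\varepsilon. \tag{19}$$

**A good event.** Let $2\kappa=\varepsilon^2/(\sqrt{\xi''(1)}+\varepsilon)$. Then $w+t/w\ge2\sqrt t+2\kappa$ whenever $t\le\xi''(1)$ and $w\ge\sqrt t+\varepsilon$. Fix $\delta>0$. Outside an event of exponentially small probability, for all $j$ and all such $t,w$,
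$$|\bar g_j|\le K,\qquad\lambda_1(B_t)<2\sqrt t+\kappa,\qquad\tfrac1N\operatorname{tr}(w+t/w-B_t)^{-1}<1/w+\delta. \tag{20}$$
The first two bounds follow from (6) and (4).

For the third, recall that the semicircle law of variance $t$ has Stieltjes transform $1/w$ at $w+t/w$. The functions $\lambda\mapsto1/\max(z-\lambda,\kappa)$ are bounded and Lipschitz, uniformly in $z$. At a fixed time, the spectral measure of $B_t$ is within any fixed bounded-Lipschitz distance of the semicircle law with probability at least $1-e^{-cN^2}$ [19]. A finite time grid and (3) make this uniform in $t$, with exponentially small failure probability.

For $t\in[t_{j-1},t_j]$, let $R_j(t)=(z_j(t)-B_t|_{W_j})^{-1}$. As long as (20) holds, interlacing shows that $R_j(t)$ is positive definite on $W_j$, with $\|R_j(t)\|\le1/\kappa$ and $N^{-1}\operatorname{tr}R_j(t)\le1/w_j+\delta$.

**A potential function.** Define
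$$\Phi_j=\langle g_j,R_j(t_j)g_j\rangle,\qquad\bar\Phi_j=\langle\bar g_j,R_j(t_{j-1})\bar g_j\rangle,\qquad\bar\Phi_{k+1}=0.$$
Note that $\bar\Phi_1=0$. We claim that, whichever direction the algorithm chooses,
$$2Q_j(v_j)+\bar\Phi_{j+1}\le z_j(t_j)\Delta_j+\Phi_j. \tag{21}$$
For $j=k$ this follows from (8). For $j<k$ and $v\in W_{j+1}$, we have
$$Q_j(v_j+v)=Q_j(v_j)+\langle\bar g_{j+1},v\rangle+\tfrac12\langle v,A_jv\rangle.$$
Applying (8) first on $W_{j+1}$ and then on $W_j$ gives
$$\begin{aligned}
2Q_j(v_j)+\bar\Phi_{j+1}&=\max_{v\in W_{j+1}}\big\{2Q_j(v_j+v)-z_{j+1}(t_j)|v|^2\big\}\\
&\le\sup_{v\in W_{j+1}}\big\{z_j(t_j)(\Delta_j+|v|^2)+\Phi_j-z_{j+1}(t_j)|v|^2\big\}.
\end{aligned}$$
Since $w_{j+1}\ge w_j\ge\sqrt{t_j}$, we have $z_{j+1}(t_j)\ge z_j(t_j)$. This proves (21). Summing over $j$,
$$2\sum_{j=1}^kQ_j(v_j)\le\sum_{j=1}^kz_j(t_j)\Delta_j+\sum_{j=1}^k(\Phi_j-\bar\Phi_j). \tag{22}$$

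**The growth of the potential.** By Lemma 4,
$$\Phi_j-\bar\Phi_j=\int_{t_{j-1}}^{t_j}\langle\bar g_j,dR_j(t)\,\bar g_j\rangle+2\sqrt{\theta_j}\,\langle R_j(t_j)\bar g_j,Z_j\rangle+\theta_j\langle Z_j,R_j(t_j)Z_j\rangle.$$
The vector $\bar g_j$ and the space $W_j$ are known at the start of round $j$. Reveal the randomness in the order given in Lemma 4, and stop if (20) fails. We bound the sums of the three terms up to this stopping time, using $\sum_j\theta_j\le\xi'(1)$.

- By (7) with $\dot z_j=1/w_j$, the first terms have total drift at most $\xi''(1)K^2(\delta\kappa^{-2}+\kappa^{-3}/N)$. Their martingale part has quadratic variation at most $2\xi''(1)K^4\kappa^{-4}/N$.
- The second terms are conditionally centered Gaussians. Their conditional variances sum to at most $4\xi'(1)K^2\kappa^{-2}/N$.
- By (5) and a union bound over $j$, each third term is at most $\theta_j(1/w_j+2\delta)$, outside an event of exponentially small probability.

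Choose $\delta$ small in terms of $\xi$ and $\varepsilon$. The exponential martingale inequality now gives
$$\sum_j(\Phi_j-\bar\Phi_j)\le\sum_j\theta_j/w_j+\varepsilon$$
outside an event of exponentially small probability, uniformly in $a$ and $k$.

With (19) and (22), this yields $\sum_jQ_j(v_j)\le V_k+\varepsilon$. By Lemma 4(i), $\sum_jD_j(v_j)\le\varepsilon$ except with probability $e^{-N\varepsilon^2/(2\xi(1))}$. Now (10) gives (18). ∎

### Part (b)

Use the levels from Lemma 6. The operator $A_j$ is a compression of $B_{t_j}$ of bounded codimension. By interlacing, its spectral measure converges in probability to the semicircle law of variance $t_j$, and $\lambda_1(A_j)\to2\sqrt{t_j}$.

Take $w>\sqrt{t_j+\rho_j}$. Put $z=w+t_j/w$, $R=(z-A_j)^{-1}$ and $b=\sqrt{\rho_j}P_jZ_j$. By (5), in probability,
$$\langle b,Rb\rangle\to\frac{\rho_j}w,\qquad|Rb|^2\to\frac{\rho_j}{w^2-t_j}<1,\qquad z-\lambda_1(A_j)\to\frac{(w-\sqrt{t_j})^2}w\le\frac{w^2-t_j}w.$$
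The first inequality in (9) gives $m_j\ge(t_j+\rho_j)/w-o_{\mathbb P}(1)$. Let $w\downarrow\sqrt{t_j+\rho_j}$. By (10), (13) and Lemma 4(i),
$$H(\hat x)\ge\sum_j\Delta_j\sqrt{t_j+\rho_j}-o_{\mathbb P}(1)=V_k-o_{\mathbb P}(1).$$
Part (a) gives the matching upper bound. ∎

### Part (c)

For $r=2$, the bound $\mathrm{ALG}-V_k\le Ck^{-2}$ follows from Theorem 1 and part (a), by letting $N\to\infty$ with $k$ fixed. For $r=1$, take $q_j=j/(k+1)$. By Cauchy–Schwarz, the $j$th term of (2) is at least $E(q_j)-E(q_{j-1})$. So $V_k\ge E(k/(k+1))\ge\mathrm{ALG}-C/k$.

For the other direction, take the levels from Lemma 6. Let $\pi$ be the polygon through the points $(q_{j+1},y_j)$, extended by $0$ on $[0,q_1]$. Then $V_k=\int_0^1\sqrt{\pi'}$. Comparing values at the endpoints shows that
$$0\le\pi(s)\le F(q_j,s)\le\xi'(s)\qquad\text{for }s\in[q_j,q_{j+1}],\ j\ge0.$$
Let $\omega=\sqrt{\xi''}$. Use $2\sqrt{\pi'}\le\omega+\pi'/\omega$ and integrate by parts:
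$$2(\mathrm{ALG}-V_k)\ge\int_0^1\frac{(\xi'-\pi)'}\omega\ge\int_0^1(\xi'-\pi)\frac{\omega'}{\omega^2}.$$
The boundary term at $1$ is nonnegative. The one at $0$ vanishes because $0\le(\xi'-\pi)(s)/\omega(s)\le s\,\omega(s)$.

The last integrand is nonnegative. On $[1/2,1]$, both $\omega'/\omega^2$ and $\xi^{(r+1)}$ are bounded below by a positive constant. The levels cut $[1/2,1]$ into at most $k+1$ intervals $I$. On each of them, Taylor's formula gives $\xi'(s)-\pi(s)\ge c(s-\min I)^r$. By Jensen's inequality,
$$\mathrm{ALG}-V_k\ge c\sum_I|I|^{r+1}\ge ck^{-r}.\qquad∎$$
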